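\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Isomorphism numbers of $F$-crystals by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Xiao, predicted by Vasiu, identifies the isomorphism number of a non-ordinary $F$-crystal over an algebraically closed field with its level torsion. We give a short proof of both inequalities. It takes place inside the endomorphism ring of the underlying module and uses no algebraic geometry.
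\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}
Fix an algebraically closed field $k$ of characteristic $p>0$. We write $W$ for its ring of Witt vectors and $\sigma$ for the Frobenius automorphism of $W$. An \emph{$F$-crystal} $\cM=(M,\varphi)$ consists of a free $W$-module $M$ of finite rank $r\ge1$ and an injective $\sigma$-linear map $\varphi:M\to M$. It is \emph{ordinary} if its Hodge slopes equal its Newton slopes. For $g\in\mathrm{GL}(M)$ put $\cM(g)=(M,g\varphi)$. All limits are taken in the $p$-adic topology.

\subsection{Aim and scope}
The \emph{isomorphism number} $n_{\cM}$ is the least integer $n\ge0$ such that $\cM(g)\cong\cM$ for all $g\in\mathrm{GL}(M)$ with $g\equiv1$ modulo $p^n$. For the Dieudonn\'e module of a $p$-divisible group, it is the lowest level of a truncation that determines the group. Its finiteness goes back to Manin \cite{Manin} in that case, and is due to Vasiu \cite{VasiuCBP} in general.

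In order to compute $n_{\cM}$, Vasiu introduced the \emph{level torsion} $\ell_{\cM}$, which can be read off from the action of $\varphi$ on $\End(M)[1/p]$; see Definition \ref{def:level}. Up to a different convention for ordinary $F$-crystals, he showed in \cite[Main Theorem A]{VasiuRec} that $n_{\cM}\le\ell_{\cM}$, with equality for direct sums of isoclinic $F$-crystals. He expected equality in general. Lau, Nicole and Vasiu proved it for $p$-divisible groups \cite[Theorem 1.6]{LNV}, on the way to the corrected form of Traverso's truncation conjecture. Xiao then settled the general case, and Nie \cite{Nie} independently proved the inequality $\ell_{\cM}\le n_{\cM}$ with $k[[\epsilon]]$ in place of $W$. Our purpose is to give a simpler proof of Xiao's theorem.

\begin{theorem}[Main Theorem, {\cite[Theorem 1.2]{Xiao}}]\label{thm:main}
Every non-ordinary $F$-crystal $\cM$ over $k$ satisfies $n_{\cM}=\ell_{\cM}$.
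\end{theorem}

The proof in \cite{Xiao} passes through two further invariants. It compares them with $\ell_{\cM}$ by a power series argument over a larger field, following \cite{LNV}. It compares them with $n_{\cM}$ through the dimensions of automorphism group schemes of truncations, following Gabber and Vasiu \cite{GV}. Nie's proof is more direct, but it needs the Iwahori--Bruhat decomposition, Moy--Prasad filtrations, a closedness result for images of $\varphi-1$, and an elimination argument for systems of Artin--Schreier equations; the inequality $n_{\cM}\le\ell_{\cM}$ is taken from \cite{VasiuRec}. Both proofs use the classification of truncations of level one.

None of this is needed below. Apart from basic linear algebra, we quote three classical results, each stated where it is used: the Dieudonn\'e--Manin theorem, the structure of a Frobenius-linear map over $k$, and Engel's theorem.

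\subsection{On the proof of the Main Theorem}
Let $H=\End(M)$, let $\Phi(x)=\varphi x\varphi^{-1}$, and let $\delta=\Phi-1$. The level torsion is the least $n\ge0$ for which $p^nH$ lies in a certain lattice $O\subset H$, the level module. On the other hand, for $x\in pH$, an isomorphism $\cM(1+x)\to\cM$ is a unit $h\in H$ with $\delta(h)=hx$. We relate the two in two steps.

\medskip\noindent
\textbf{Step (1)}: Describe $O$ by the additive equation $\delta(y)=x$. We show that $x\in H$ lies in $O$ as soon as enough scalar multiples of $x$ lie in $\delta(H)$ (Proposition \ref{prop:key}). The reason is the identity
\begin{equation}\label{eq:leibniz}
(\sigma(a)-a)\,y=\delta(ay)-\sigma(a)\,\delta(y)\qquad(a\in W),
\end{equation}
which passes this property from $\delta(y)$ to $y$. So $\delta$ can be inverted repeatedly without leaving $H$. This puts $x$ in the span of a long segment of a $\Phi$-orbit inside $H$, and such segments lie in $O$.

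\medskip\noindent
\textbf{Step (2)}: Remove the factor $h$ from the equation $\delta(h)=hx$. For this we use the smallest $W$-submodule $J\subset H$ that contains $pH$ and $H\cap\Phi(J)$. It is nilpotent modulo $p$, and the units $h$ that occur fall into finitely many classes modulo $J$ (Lemma \ref{lem:J}). Each of the two inequalities then follows by an induction along the powers of $J$.

\medskip\noindent
\textit{Notes.} The division into an additive problem and a linearization is Nie's. So is the plan of Subsection \ref{ss:lower}, a descending induction along a filtration with finitely many multipliers \cite[Section 3]{Nie}; here $J$ replaces the group theory used there. Testing an element against its scalar multiples is an idea of \cite[Section 8]{LNV}, and Proposition \ref{prop:key} does the work of the arguments in \cite[Subsection 5.3]{Xiao} and \cite[Section 4]{Nie}. Lemma \ref{lem:solve} refines the known inclusion $O\subset\delta(H)$ of \cite[Section 8]{LNV} and \cite[Lemma 5.1]{Xiao}. Lemma \ref{lem:segment} is a finite version of \cite[Lemma 2.4]{VasiuRec}. A topologically nilpotent ideal, different from $J$, already appears in Vasiu's proof of the upper bound \cite[3.1.1]{VasiuRec}. What we have not found in earlier work is the use of \eqref{eq:leibniz}, and the use of $J$ to obtain both inequalities.

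\section{The level module}\label{sec:level}

In this section $H$ is any free $W$-module of finite rank, $\Phi$ is any $\sigma$-linear bijection of $H[1/p]$, and $\delta=\Phi-1$. The map $\delta$ is $\mathbb{Z}_p$-linear.

\subsection{Level torsion}
By the Dieudonn\'e--Manin theorem \cite[Chapter II]{Manin}, there is a $\Phi$-stable decomposition according to the sign of the slopes,
\[H[1/p]=L^+\oplus L^0\oplus L^-,\qquad x=x^++x^0+x^-.\]
As $i\to+\infty$ we have $\Phi^i(x)\to0$ for $x\in L^+$ and $\Phi^{-i}(x)\to0$ for $x\in L^-$, while $L^0$ has a basis fixed by $\Phi$. Put
\[O^+=\bigcap_{i\ge0}\Phi^{-i}(H\cap L^+),\quad
O^0=\bigcap_{i\ge0}\Phi^{-i}(H\cap L^0),\quad
O^-=\bigcap_{i\ge0}\Phi^{i}(H\cap L^-).\]
These are lattices in $L^+$, $L^0$ and $L^-$, because forward orbits in $L^+$ and $L^0$ and backward orbits in $L^-$ are bounded. They satisfy
\[\Phi(O^+)\subset O^+,\qquad\Phi(O^0)=O^0,\qquad\Phi^{-1}(O^-)\subset O^-.\]
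Indeed, the three inclusions are clear, and the middle one is an equality because the determinant of $\Phi|_{L^0}$ in any basis is a unit. Thus $O^0$ is the largest submodule of $H\cap L^0$ that $\Phi$ maps onto itself. By symmetry it also equals $\bigcap_{i\ge0}\Phi^i(H\cap L^0)$.

\begin{definition}[{\cite[1.2]{VasiuRec}, \cite[Subsection 4.4]{Xiao}}]\label{def:level}
The \emph{level module} of $(H,\Phi)$ is the lattice $O=O^+\oplus O^0\oplus O^-\subset H$. The \emph{level torsion} is the least integer $\ell\ge0$ with $p^\ell H\subset O$. When $H=\End(M)$ and $\Phi(x)=\varphi x\varphi^{-1}$, it is denoted by $\ell_{\cM}$.
\end{definition}

\subsection{The equation $\delta(y)=x$}

\begin{lemma}\label{lem:solve}
Let $J$ be a $W$-module with $pH\subset J\subset H$ and $H\cap\Phi(J)\subset J$. Then $O\cap J\subset\delta(J)$. In particular, $O\subset\delta(H)$.
\end{lemma}

\begin{proof}
Let $x\in O^-$. The elements $\Phi^{-i}(x)$ with $i\ge0$ lie in $H$, and they lie in $pH\subset J$ for large $i$. As $H\cap\Phi(J)\subset J$, descending induction on $i$ gives $x\in J$. So $O^-\subset J$. Moreover $x=\delta\bigl(\sum_{i\ge1}\Phi^{-i}(x)\bigr)$, so $O^-\subset\delta(O^-)$.

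It follows that $O\cap J=Q\oplus O^-$ with $Q=(O^+\oplus O^0)\cap J$, and it remains to show that $\delta(Q)=Q$. The hypothesis on $J$ gives $\Phi(Q)\subset Q$. Now a finite dimensional $k$-vector space with a Frobenius-linear endomorphism is the direct sum of a stable subspace on which the endomorphism is nilpotent and a subspace with a fixed basis \cite[\S14]{Mumford}. Apply this to $Q/pQ$. On the first summand $\delta$ is bijective. On the second it acts by $t\mapsto t^p-t$ in each coordinate, so it is surjective. Since $Q$ is $p$-adically complete, $\delta(Q)=Q$.
\end{proof}

\subsection{A criterion for lying in $O$}

\begin{lemma}\label{lem:segment}
There is an integer $N\ge1$ such that, whenever $y,\Phi(y),\dots,\Phi^N(y)$ all lie in $H$, they all lie in $O$.
\end{lemma}

\begin{proof}
Choose $m\ge1$ so large that $\Phi^m(z^+)\in O^+$ and $\Phi^{-m}(z^-)\in O^-$ for all $z\in H$, and that $O^0=\bigcap_{i=0}^m\Phi^{-i}(H\cap L^0)$. This is possible since $H$ is finitely generated and $(H\cap L^0)/O^0$ has finite length. Take $N=3m$, and write $y_i=\Phi^i(y)$ for $i\in\mathbb{Z}$.

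From $y_0,y_{3m}\in H$ we get $y_i^+\in O^+$ for $i\ge m$, and $y_i^-\in O^-$ for $i\le2m$. Hence $y_i^0\in H$ for $m\le i\le2m$. So $y_m^0\in O^0$, and therefore $y_i^0\in O^0$ for all $i$. For $0\le i\le m$ we now have $y_i^+=y_i-y_i^0-y_i^-\in H$. Thus $y_i^+\in H$ for all $i\ge0$, which means that $y_i^+\in O^+$ for all $i\ge0$. Symmetrically, $y_i^-\in O^-$ for all $i\le3m$.
\end{proof}

Call a subset of $W$ \emph{large} if its image in $k$ is infinite. Since $k$ is infinite, any finite cover of $W$ has a large member. For $x\in H$ put
\[S(x)=\{a\in W\mid ax\in\delta(H)\}.\]
If $x\in O$, then $S(x)=W$ by Lemma \ref{lem:solve}. The following is a strong converse.

\begin{proposition}\label{prop:key}
If $x\in H$ and $S(x)$ is large, then $x\in O$.
\end{proposition}

\begin{proof}
Choose a unit $c\in S(x)$ and write $cx=\delta(y)$ with $y\in H$. By \eqref{eq:leibniz},
\[(\sigma(a)-a)\,y=\delta(ay)-\sigma(a)c\,x\qquad(a\in W).\]
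Hence $\sigma(a)-a\in S(y)$ whenever $\sigma(a)c\in S(x)$. These $a$ form a large set, and the map $t\mapsto t^p-t$ on $k$ has finite fibers. So $S(y)$ is large as well.

Let $N$ be as in Lemma \ref{lem:segment}. Repeating this step $N$ times, we find elements $x_0=x,x_1,\dots,x_N$ of $H$ and units $c_i\in W^\times$ with
\[\Phi(x_i)=x_i+c_ix_{i-1}\qquad(1\le i\le N).\]
Induction on $i$ gives
\[\Phi^i(x_N)\in W^\times x_{N-i}+\sum_{j>N-i}Wx_j\qquad(0\le i\le N).\]
So $x_N,\Phi(x_N),\dots,\Phi^N(x_N)$ span the same $W$-module as $x_0,\dots,x_N$. This module lies in $H$, hence in $O$ by Lemma \ref{lem:segment}, and it contains $x$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Notations}
In this section $H=\End(M)$ and $\Phi(x)=\varphi x\varphi^{-1}$, so that $\Phi$ is a continuous ring automorphism of $H[1/p]$. The product of two submodules of $H$ is the module spanned by the products of their elements. For $x\in pH$, a unit $h\in H^\times$ is an isomorphism $\cM(1+x)\to\cM$ exactly when $h(1+x)\varphi=\varphi h$, that is, when
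\begin{equation}\label{eq:iso}
h(1+x)=\Phi(h),\qquad\text{or equivalently}\qquad\delta(h)=hx.
\end{equation}
Every such $h$ lies in
\[G=\{h\in H^\times\mid\Phi(h)\in h+pH\},\]
which is a group because $\Phi$ is multiplicative.

\subsection{The module $J$}
Define $W$-submodules of $H$ by
\[J_0=pH,\qquad J_{i+1}=pH+\bigl(H\cap\Phi(J_i)\bigr).\]
They form an increasing chain, which is eventually constant. Let $J$ be its final term. Then $pH\subset J$ and $H\cap\Phi(J)\subset J$, so Lemma \ref{lem:solve} applies to $J$.

\begin{lemma}\label{lem:J}
We have $GJ\subset J$ and $J^r\subset pH$, and the image of $G$ in $H/J$ is finite.
\end{lemma}

\begin{proof}
We show by induction that $J_iJ_i\subset J_i$, that $GJ_i\subset J_i$, and that every element of $J_i$ is nilpotent modulo $p$. This is clear for $i=0$. Modulo $pH$, every element of $J_{i+1}$ has the form $\Phi(u)$ with $u\in J_i$ and $\Phi(u)\in H$. For two such elements $\Phi(u),\Phi(v)$ and for $h\in G$, we have
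\[\Phi(u)\Phi(v)=\Phi(uv),\qquad h\Phi(u)\in\Phi(hu)+pH,\qquad\Phi(u)^m=\Phi(u^m)\xrightarrow[m\to\infty]{}0.\]
Both $\Phi(uv)$ and $\Phi(hu)$ lie in $H\cap\Phi(J_i)$, so the three properties pass to $J_{i+1}$.

Engel's theorem, valid in every characteristic, says that a Lie algebra of nilpotent endomorphisms of a finite dimensional vector space is strictly upper triangular in some basis \cite[\S3.3]{Humphreys}. Applied to $J/pH\subset\End_k(M/pM)$, it gives $J^r\subset pH$.

Finally, choose $h_1,\dots,h_d\in G$ whose classes form a basis of the $k$-span of the image of $G$ in $H/J$. Given $h\in G$, there are $a_i\in W$ with $u=h-\sum a_ih_i\in J$. By the definition of $G$,
\[\Phi(u)\in h-\sum\sigma(a_i)h_i+pH.\]
In particular $\Phi(u)\in H\cap\Phi(J)\subset J$. Subtracting, we get $\sum(\sigma(a_i)-a_i)h_i\in J$. So every $a_i$ reduces to an element of $\mathbb{F}_p$, and the image of $G$ has at most $p^d$ elements.
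\end{proof}

For the next two subsections fix an integer $n\ge1$, and define right ideals of $H$ by
\[I_0=p^nH,\qquad I_{j+1}=JI_j.\]
Since $G$ is a group and $p\cdot1_M\in J$, Lemma \ref{lem:J} gives
\begin{equation}\label{eq:filtration}
hI_j=I_j\quad(h\in G),\qquad pI_j\subset I_{j+1},\qquad I_j\subset p^{\lfloor j/r\rfloor}I_0.
\end{equation}

\subsection{The upper bound for $n_{\cM}$}

\begin{proposition}\label{prop:upper}
If $p^nH\subset O$, then $\cM(1+x)\cong\cM$ for all $x\in p^nH$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:solve} we have $I_0\subset O\cap J\subset\delta(J)$. Starting from $x_0=x$, we construct elements $x_j\in I_j$. Given $x_j$, by \eqref{eq:filtration} we can choose $u_j\in p^{\lfloor j/r\rfloor}J$ with $\delta(u_j)=x_j$. Put $h_j=1+u_j$. Both $h_j$ and $\Phi(h_j)=1+u_j+x_j$ lie in $1+J$, so they are units of $H$. We have
\[h_j(1+x_j)=\Phi(h_j)+u_jx_j=(1+x_{j+1})\Phi(h_j),\]
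where $x_{j+1}:=u_jx_j\Phi(h_j)^{-1}\in I_{j+1}$. Combining these equalities gives
\[h_j\cdots h_0\,(1+x)=(1+x_{j+1})\,\Phi(h_j\cdots h_0).\]
As $u_j\to0$ and $x_j\to0$, the products $h_j\cdots h_0$ converge to a unit $h$ that satisfies \eqref{eq:iso}.
\end{proof}

\subsection{The lower bound for $n_{\cM}$}\label{ss:lower}

\begin{proposition}\label{prop:lower}
If $\cM(1+x)\cong\cM$ for all $x\in p^nH$, then $p^nH\subset O$.
\end{proposition}

\begin{proof}
Since $O$ is a lattice, \eqref{eq:filtration} gives $I_j\subset O$ for large $j$. It therefore suffices to show that $I_{j+1}\subset O$ implies $I_j\subset O$. By Lemma \ref{lem:J} there is a finite set $T\subset G$ with $G\subset T+J$.

Let $x\in I_j$ and $a\in W$. By hypothesis and \eqref{eq:iso}, there is $h\in G$ with $\delta(h)=ahx$. Choose $t\in T$ with $t-h\in J$. As $I_{j+1}\subset O\subset\delta(H)$, we get
\[atx=\delta(h)+(t-h)ax\in\delta(H)+I_{j+1}=\delta(H).\]
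Thus $W=\bigcup_{t\in T}S(tx)$. One of these sets is large, so $tx\in O$ for some $t\in T$ by Proposition \ref{prop:key}.

We have shown that $I_j$ is the union of the finitely many submodules $I_j\cap t^{-1}O$ with $t\in T$. Each of them contains $pI_j$, by \eqref{eq:filtration}. The vector space $I_j/pI_j$ over the infinite field $k$ is not a finite union of proper subspaces. Hence $I_j\subset t^{-1}O$ for some $t\in T$, and $I_j=tI_j\subset O$.
\end{proof}

\subsection{Conclusion}
Propositions \ref{prop:upper} and \ref{prop:lower} hold for all $n\ge1$. They show that $n_{\cM}$ is finite and that every $F$-crystal satisfies
\begin{equation}\label{eq:max}
\max\{1,n_{\cM}\}=\max\{1,\ell_{\cM}\}.
\end{equation}
It remains to deal with the value $0$.

\begin{lemma}\label{lem:zero}
If $n_{\cM}=0$ or $\ell_{\cM}=0$, then $\cM$ is ordinary.
\end{lemma}

\begin{proof}
By the theory of elementary divisors, $M$ has bases $(v_i)$ and $(w_i)$ with $\varphi(v_i)=p^{e_i}w_i$. Define $g\in\mathrm{GL}(M)$ by $g(w_i)=v_i$. Then $g\varphi(v_i)=p^{e_i}v_i$, so $\cM(g)$ is ordinary. If $n_{\cM}=0$, then $\cM\cong\cM(g)$.

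Suppose that $\ell_{\cM}=0$, that is, $H=O$. Let $M[1/p]=\bigoplus_\lambda V_\lambda$ be the slope decomposition, with projectors $\pi_\lambda$, and let $M_\lambda=M\cap V_\lambda$. For $x\in H$, the component $x^0$ is the block diagonal part of $x$. It lies in $H$, so it preserves $M_\lambda$, and $\tr(\pi_\lambda x)=\tr(x^0|_{M_\lambda})\in W$. Letting $x$ run through the matrix units for a basis of $M$, we see that $\pi_\lambda\in H$. Hence $M=\bigoplus M_\lambda$ and $O^0=H\cap L^0=\bigoplus\End(M_\lambda)$. The equality $\Phi(O^0)=O^0$ now says that the lattices $\varphi(M_\lambda)$ and $M_\lambda$ of $V_\lambda$ have the same endomorphism ring. So $\varphi(M_\lambda)=p^eM_\lambda$ for some integer $e$. All Hodge slopes and all Newton slopes of $(M_\lambda,\varphi)$ then equal $e$. Therefore $\cM$ is ordinary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\cM$ is not ordinary, then $n_{\cM}\ge1$ and $\ell_{\cM}\ge1$ by Lemma \ref{lem:zero}. So \eqref{eq:max} reads $n_{\cM}=\ell_{\cM}$.
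\end{proof}

\section{Application to homomorphisms of truncations}

The two auxiliary invariants of \cite{LNV} and \cite{Xiao} played no role above, but Section \ref{sec:level} computes them too. Let $(M_1,\varphi_1)$ and $(M_2,\varphi_2)$ be $F$-crystals. Take $H=\Hom_W(M_1,M_2)$ and $\Phi(x)=\varphi_2x\varphi_1^{-1}$, and let $\ell$ be the level torsion of $(H,\Phi)$. Put
\[R_s=\{h\in H\mid\delta(h)\in p^sH\},\qquad R_\infty=\{h\in H\mid\delta(h)=0\}.\]
Then $R_\infty$ is the group of homomorphisms of $F$-crystals. The image of $R_s$ in $H/p^sH$ is the group of homomorphisms of $F$-truncations modulo $p^s$ in the sense of \cite[Definition 2.6]{Xiao}.

\begin{theorem}[{\cite[Theorem 5.4]{Xiao}}]
For integers $s\ge1$ and $e\ge0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $e\ge\ell$;
\item $R_{s+e}$ and $R_\infty$ have the same image in $H/p^sH$;
\item the image of $R_{s+e}$ in $H/p^sH$ is finite.
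\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and let $h\in R_{s+e}$. Then $\delta(h)\in p^sO\subset\delta(p^sH)$ by Lemma \ref{lem:solve}, so $h\in R_\infty+p^sH$. This gives (ii).

The $\mathbb{Z}_p$-module $R_\infty$ is a bounded submodule of the $\mathbb{Q}_p$-span of a fixed basis of $L^0$, so it is finitely generated. Hence (ii) implies (iii).

Assume (iii), suppose that $e<\ell$, and let $x\in p^{\ell-1}H$. For each $a\in W$ we have $p^sax\in O$, so $p^sax=\delta(h_a)$ for some $h_a\in H$, and then $h_a\in R_{s+e}$. By (iii) there is $b\in W$ such that $h_a-h_b\in p^sH$ for a large set of $a$. For these $a$,
\[(a-b)x=\delta\bigl(p^{-s}(h_a-h_b)\bigr)\in\delta(H).\]
So $x\in O$ by Proposition \ref{prop:key}. Thus $p^{\ell-1}H\subset O$, contrary to the definition of $\ell$.
\end{proof}

The least $e$ satisfying (ii) is the homomorphism number of \cite{Xiao}, and the least $e$ satisfying (iii) is the coarse homomorphism number. When both $F$-crystals equal $\cM$, these are denoted by $e_{\cM}$ and $f_{\cM}$. Together with Theorem \ref{thm:main}, we recover the full chain $n_{\cM}=f_{\cM}=e_{\cM}=\ell_{\cM}$ of \cite[Theorem 5.5]{Xiao} for non-ordinary $\cM$.

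\end{document}
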